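# The local classification of ambikähler four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Calderbank and Gauduchon classified the ambikähler structures whose two Kähler metrics are toric for a common torus. We remove the torus hypothesis. Besides products, structures of Calabi type and ambitoric structures, there are exactly three further families, all explicit. We deduce that one metric of any ambikähler pair is extremal if and only if the other is. We also construct ambikähler structures on $S^2\times S^2$ with no local Killing field.

## 1. Introduction

An *ambikähler structure* on a 4-manifold is a pair of Kähler structures $(g_\pm,J_\pm,\omega_\pm)$ with conformally equivalent metrics and opposite orientations. A *symmetry* is a local vector field preserving $g_\pm$ and $J_\pm$. The structure is locally *ambitoric* if it has two independent symmetries whose span is lagrangian for both $\omega_\pm$. It is locally of *Calabi type* if it has a nonzero symmetry $K$ with $J_+K=\pm J_-K$.

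### Previous results

The Main Theorem of [ACG] gives the local form of regular ambitoric structures, in terms of a quadratic polynomial and two functions of one variable. For these structures it also shows that $g_+$ is extremal if and only if $g_-$ is.

The other riemannian classifications known to me also impose an extra hypothesis:

- a diagonal Ricci or Bach tensor [ACG, Theorem 2];
- a Killing 2-form [GM];
- quasi-constant holomorphic curvature [J1];
- an integrable eigendistribution of $J_+J_-$ [J2].

The lorentzian analogue concerns space-times with a non-null valence-two Killing spinor. Jeffryes' list [Je] turned out to be incomplete, and further classes were found in [MV, V1, BVW]. The conformally homogeneous case is classified in [V2]. Family (H) and special members of family (B) below should be expected to have counterparts among those space-times; I have not worked out the correspondence. I know of no exhaustive classification in either signature.

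### Notation

The complex structures $J_\pm$ commute. Let $T_1$ and $T_2$ be the orthogonal plane fields on which $J_+=J_-$ and $J_+=-J_-$, respectively. Then
$$g_\pm=e^{\pm\phi}(g_1+g_2),\qquad \omega_\pm=e^{\pm\phi}(\omega_1\pm\omega_2),\tag{1}$$
where $g_j$ is a metric on $T_j$ with area form $\omega_j$. The forms $\omega_\pm$ are closed exactly when
$$d\omega_1=-d\phi\wedge\omega_2,\qquad d\omega_2=-d\phi\wedge\omega_1.\tag{2}$$
A complex frame $(Z,W,\bar Z,\bar W)$ with dual coframe $(\theta,\vartheta,\bar\theta,\bar\vartheta)$, together with functions $s,t>0$, defines such tensors by
$$g_1=\tfrac4s|\theta|^2,\quad g_2=\tfrac4t|\vartheta|^2,\quad \omega_1=\tfrac{2i}s\,\theta\wedge\bar\theta,\quad \omega_2=\tfrac{2i}t\,\vartheta\wedge\bar\vartheta.\tag{3}$$

### Three families

**(F) The flat family.** These are the structures for which $g_1+g_2$ or $g_1-g_2$ is conformally flat. They come from pairs of oppositely oriented (pseudo-)Kähler metrics conformal to $\mathbb R^4$ or $\mathbb R^{2,2}$; Section 6 describes the passage from signature $(2,2)$. Such metrics correspond to selfdual and antiselfdual conformal Killing 2-forms of flat space [P], [ACG, Appendix B]. These forms have polynomial coefficients of degree at most two.

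**(H) The one-function family.** Let $H(x)$ be any real function. Let $C(\phi)$ be a complex solution of $C''=C$ for which the constant $\nu=\operatorname{Im}(C'\bar C)$ is nonzero. In coordinates $(\phi,x,y,z)$ with $y>0$, use (3) with $s=y^2$, $t=|C|^2$ and
$$Z=\partial_\phi+\frac1y\partial_x+z\partial_y+\frac{y^2+z^2+H(x)+2i\nu}{2y}\partial_z,\qquad W=\partial_\phi+\frac{C'}Cy\partial_y+y\partial_z.\tag{4}$$

**(B) The biquadratic family.** In coordinates $(\phi,x,y)$ put
$$z_\pm=e^{\pm\phi}(y\mp x),\qquad P=(1,z_+,z_-,z_+z_-)\in\mathbb R^4.$$
On functions of $(z_+,z_-)$, subscripts $\pm$ denote $\partial/\partial z_\pm$. Give $\mathbb R^4$ the metric $G(X,X)=2(X_0X_3-X_1X_2)$. The planes $P\wedge P_\pm$ belong to the two rulings of its null cone, so we may orient $\mathbb R^4$ so that $*(P\wedge P_\pm)=\mp P\wedge P_\pm$.

Let $S,\tilde S$ be real symmetric bilinear forms on $\mathbb R^4$ satisfying
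$$\Lambda^2S(\beta,\beta)=\Lambda^2\tilde S(*\beta,*\beta)\qquad\text{for all }\beta\in\Lambda^2\mathbb R^4.\tag{5}$$
For example, by Jacobi's identity for complementary minors, one can take any $S$ with $\det S>0$ and $\tilde S=\pm\sqrt{\det S}\;GS^{-1}G$. Set
$$\begin{aligned}f&=S(P,P),& u&=-S(P,P_x),& s&=S(P_x,P_x),\\ h&=\tilde S(P,P),& v&=-\tilde S(P,P_y),& t&=\tilde S(P_y,P_y).\end{aligned}\tag{6}$$
Lemma 6 shows that (5) is equivalent to the two identities
$$\Delta:=sf-u^2=th-v^2,\qquad \kappa:=us_x-2s(s+u_x)=vt_y-2t(t+v_y).\tag{7}$$

Work where $s,t,\Delta>0$, and put $\delta=\sqrt\Delta$, $\sigma_1=dy-x\,d\phi$, $\sigma_2=dx-y\,d\phi$. Let $\eta_1$ be a connection form on a local $\mathbb R$-bundle over this region with
$$d\eta_1=\sigma_1\wedge\Big((\delta^{-1})_y\,d\phi+\frac{\kappa}{2\delta^3}\,\sigma_2\Big).\tag{8}$$
We will prove that the right side is closed. With $\eta_2=\eta_1-d\phi/\delta$, the structure is (1) with
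$$\begin{aligned}g_1&=f\eta_1^2-\frac{2u}\delta\sigma_1\eta_1+\frac s\Delta\sigma_1^2,&\omega_1&=\sigma_1\wedge\eta_1,\\ g_2&=h\eta_2^2+\frac{2v}\delta\sigma_2\eta_2+\frac t\Delta\sigma_2^2,&\omega_2&=-\sigma_2\wedge\eta_2.\end{aligned}\tag{9}$$

### New results

**Theorem A.** *Every smooth ambikähler 4-manifold has a dense open subset on which, locally and up to replacing $J_-$ by $-J_-$, the structure is*

1. *a Kähler product or of Calabi type, or*
2. *ambitoric, or*
3. *a member of (F), (H) or (B).*

*Conversely, all members of (F), (H) and (B) are ambikähler.*

The first two cases have the normal forms given in [ACG, §3.2 and Theorem 3]. Theorem A therefore extends that classification to all ambikähler structures, with no symmetry or curvature hypothesis. As in [ACG], the classification is local and holds on a dense open set.

**Theorem B.** *For any ambikähler structure, $g_+$ is extremal if and only if $g_-$ is extremal. In that case the structure is, locally on a dense open set, ambitoric or half conformally flat.*

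In [ACG] the equivalence is proved for ambitoric and Calabi type structures, and the torus is obtained by assuming that both metrics are extremal.

**Theorem C.** *The product of unit spheres $S^2\times S^2$ lies in a three-parameter family of ambikähler structures whose generic members have no nonzero local symmetry. For generic members near the product, the conformal class has no nonzero local conformal Killing field.*

**Convention.** To prove a statement on a dense open set, it suffices to prove it on some nonempty open subset of each nonempty open set. We therefore shrink freely, and assume that each function under discussion vanishes either identically or nowhere.

## 2. Structure equations

Let $s$ and $t$ be the squared norms of $d\phi|_{T_1}$ and $d\phi|_{T_2}$ for the metric $g_1+g_2$. Types $(1,0)$ refer to $J_+$.

### The degenerate case

If $s=t=0$, then $J_+J_-$ is parallel and the structure is a product. If exactly one of $s,t$ vanishes, the structure is of Calabi type. This is known (compare [J2]), but we include a proof.

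Suppose $t=0<s$. By (2), $d\omega_2=0$. Hence $T_1=\ker\omega_2$ is integrable and its sections preserve $\omega_2$. Choose $Z\in T_1^{1,0}$ with $Z\phi=1$, and $W\in T_2^{1,0}$ with $\omega_2(W,\bar W)=2i$.

The brackets $[Z,W]$ and $[Z,\bar W]$ kill $\phi$. Integrability of $J_\pm$ and invariance of $\omega_2$ then give $[Z,W]=cW$ and $[Z,\bar W]=-c\bar W$ for some function $c$. Thus $[Z,[W,\bar W]]\in T_2$.

Equation (2) gives $Ws=0$ and $[W,\bar W]\equiv s(Z-\bar Z)$ modulo $T_2$. So $K=is(Z-\bar Z)$ kills $s$ and $\phi$, and $[Z,K]\in T_1\cap T_2=0$. It also preserves $\omega_2$ and $T_2^{1,0}$. Hence $K$ is a symmetry tangent to $T_1$.

### The canonical frame

From now on $s,t>0$. Define $Z\in T_1^{1,0}$ and $W\in T_2^{1,0}$ by $Z\phi=W\phi=1$. Then (3) holds.

**Lemma 1.** *There are complex functions $p,q$ and real functions $\lambda,\mu$ such that*
$$[Z,W]=p(Z-W),\qquad [Z,\bar W]=q(Z-\bar W),\tag{10}$$
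$$s[Z,\bar Z]=\lambda(Z-\bar Z)+t(W-\bar W),\qquad t[W,\bar W]=\mu(W-\bar W)+s(Z-\bar Z),\tag{11}$$
$$Zs=\lambda,\qquad Ws=s(p+\bar q),\qquad Zt=t(p+q),\qquad Wt=\mu.\tag{12}$$
*Conversely, a frame with $Z\phi=W\phi=1$ satisfying (10)–(12) defines an ambikähler structure. Moreover*
$$s\bar Zp=W\lambda-\lambda p-s(1+p\bar q),\qquad sZ\bar q=W\lambda-\lambda\bar q-s(1+p\bar q).\tag{13}$$

*Proof.* All brackets of frame vectors kill $\phi$, so (10) is equivalent to the integrability of $J_\pm$.

Evaluated on $(Z,\bar Z,W)$, the first equation of (2) says that $Ws=s(p+\bar q)$. Evaluated on $(Z,W,\bar W)$, it says that the $T_1$-component of $t[W,\bar W]$ is $s(Z-\bar Z)$. The second equation is treated in the same way. This proves the converse statement.

The $T_1$-component of $[Z,\bar Z]$ is imaginary and kills $\phi$, so it is a real multiple of $Z-\bar Z$. The same holds for the $T_2$-component of $[W,\bar W]$. This gives (11).

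Finally, the $Z$-, $\bar Z$- and $\bar W$-components of the Jacobi identity for $(Z,\bar Z,W)$ are the two equations (13) and $Wt=\mu$. Symmetrically, $Zs=\lambda$. ∎

Two substitutions preserve these equations:

- the **swap** $J_-\mapsto-J_-$, which exchanges $(Z,s,\lambda)$ with $(W,t,\mu)$ and sends $(p,q)$ to $(p,\bar q)$;
- the **flip** $g_+\leftrightarrow g_-$, which fixes $s,t$ and sends $(\phi,Z,W,p,q,\lambda,\mu)$ to $(-\phi,-Z,-\bar W,-q,-p,-\lambda,-\mu)$.

**Lemma 2.** *There are real functions $m,n$ such that the following identities and their swaps hold:*
$$Zp=Wp=1-p^2,\qquad Zq=\bar Wq=1-q^2,\tag{14}$$
$$Z\lambda=3m+s+t(p-q),\qquad W\mu=3n+t+s(p-\bar q),\tag{15}$$
$$WZ\lambda=3\lambda+Ws+t(W-\bar W)p,\qquad W^2\lambda=\lambda+3Ws,\tag{16}$$
$$Wm=\lambda,\qquad Zn=\mu.\tag{17}$$
*The swap exchanges $m$ and $n$, and the flip fixes them.*

*Proof.* Apply $[Z,W]=p(Z-W)$ to $s$ and use the second equation of (13). This gives $Zp=1-p^2$, and the swap and flip give the rest of (14).

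Applying the first equation of (11) to $s$ shows that $Z\lambda-t(p-q)$ is real. This and its swap give (15).

For (16), differentiate $W\lambda=s\bar Zp+\lambda p+s+sp\bar q$. By (10)–(12) and (14),
$$\begin{aligned}Z(s\bar Zp)&=-2ps\bar Zp+\lambda(1-p^2)+t(W-\bar W)p,\\ Z(sp\bar q)&=\lambda p\bar q+s\bar q(1-p^2)+psZ\bar q,\\ W(s\bar Zp)&=-ps\bar Zp+s\bar q(1-p^2),\\ W(sp\bar q)&=Ws.\end{aligned}$$
Substituting (13) gives $ZW\lambda=p(Z-W)\lambda+3\lambda+Ws+t(W-\bar W)p$ and $W^2\lambda=\lambda+3Ws$. By (10), these are (16).

The swap of (13) gives $tWq=t\bar Wp+\mu(p-q)$. Hence $W(t(p-q))=t(W-\bar W)p$, and (17) follows from (15) and (16). ∎

Introduce real notation by
$$Z=R_1+iI_1,\quad W=R_2+iI_2,\quad T=R_1-R_2,$$
$$p+q=2(w+ia),\quad p-q=2(-r+ib),\quad \alpha=w-\frac\mu{2t},\quad \beta=w-\frac\lambda{2s}.$$
Then $I_1s=I_2t=0$, $I_1t=2at$ and $I_2s=2bs$. The swap exchanges $a$ and $b$, and the flip sends $(a,b)$ to $(-a,b)$.

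Equations (13) and (14) give $(Z+\bar Z)(p-\bar q)=-(p-\bar q)(p+\bar q+\lambda/s)$, that is,
$$R_1a=rb-a\Big(w+\frac\lambda{2s}\Big),\qquad R_1r=-ab-r\Big(w+\frac\lambda{2s}\Big).\tag{18}$$

The next identity is the key integrability condition.

**Lemma 3.** $a\,Tm=\alpha\,I_1m$.

*Proof.* By (17), $R_2m=\lambda$ and $I_2m=0$. Applying the second equation of (11) to $m$ gives
$$sI_1m=tI_2\lambda.$$
We differentiate this along $R_2$, using
$$[I_1,R_2]=aT+wI_1+rI_2,\qquad t[R_2,I_2]=-\mu I_2-sI_1,\qquad I_1\lambda=2tb.$$
The derivative of the left side is $s(2tb-aTm+wI_1m)$.

The imaginary part of the second equation of (16) is $(R_2I_2+I_2R_2)\lambda=6sb$. Hence $2tR_2I_2\lambda=4stb-\mu I_2\lambda$. The derivative of the right side is therefore
$$2stb+\frac\mu2I_2\lambda=2stb+\frac{\mu s}{2t}I_1m.$$
Comparing the two proves the lemma. ∎

**Lemma 4.** *Up to a universal nonzero constant, the scalar curvature of $g_\pm$ is $e^{\mp\phi}\Sigma_\pm$, where*
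$$\Sigma_\pm=m+n+s+t\pm(\lambda+\mu).$$
*If $\lambda=\rho\mu$ and $m+s=\rho(n+t)$ with $\rho=\pm1$, then the structure belongs to (F).*

*Proof.* The $(2,0)$-form $\Omega=e^\phi|st|^{-1/2}\theta\wedge\vartheta$ has constant $g_+$-norm. By (10)–(12), $d\Omega=\bar\chi\wedge\Omega$, where $\chi=\chi_1\theta+\chi_2\vartheta$ and
$$2\chi_1=2+\lambda/s-(p-q),\qquad 2\chi_2=2+\mu/t-(p-\bar q).$$
The Ricci form is a constant multiple of $\operatorname{Im}d\chi$. Its trace is a constant multiple of $e^{-\phi}$ times the real part of
$$-s\,d\chi(Z,\bar Z)-t\,d\chi(W,\bar W)=(\bar Z+1)(s\chi_1)+(\bar W+1)(t\chi_2).$$
By (13), $\bar Z(s(p-q))$ is imaginary. So (15) gives
$$2\operatorname{Re}(\bar Z+1)(s\chi_1)=3(m+s+\lambda)+2(s-t)r.$$
Adding the swapped expression gives $3\Sigma_+$. The flip gives the formula for $g_-$.

The metrics $e^{\pm\phi}(g_1-g_2)$ are pseudo-Kähler for $J_\mp$. The same computation applies to them after replacing $(W,t,\mu,p,q,n)$ by $(\bar W,-t,-\mu,q,p,-n)$, a substitution that preserves (10)–(15). It yields $m+s-n-t\pm(\lambda-\mu)$ in place of $\Sigma_\pm$.

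On a Kähler surface of either signature, the half of the Weyl tensor belonging to the Kähler form vanishes exactly where the scalar curvature does. Hence $g_1-\rho g_2$ is conformally flat under the stated hypothesis. ∎

We produce symmetries by a standard argument of É. Cartan.

**Lemma 5.** *Let $\pi$ be a local submersion such that $Z,W$ are $\pi$-projectable and $\phi,s,t,\lambda,\mu,p,q$ are constant on the fibres. Then every vertical vector at a point extends to a local vertical symmetry.*

*Proof.* Let $e_i$ denote the real frame, with $[e_i,e_j]=\sum c_{ij}^ke_k$. The formula $\nabla_{e_i}\xi=[e_i,\xi]$ defines a connection on $\ker d\pi$. Its curvature sends $\xi$ to $-\sum(\xi c_{ij}^k)e_k=0$. Its parallel sections commute with the frame and kill $\phi,s,t$, so they are symmetries. ∎

## 3. Reduction to four cases

Call a symmetry $\xi$ *transverse* if $(\theta+\bar\theta)(\xi)\neq0$.

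**Proposition 1.** *After shrinking, one of the following holds.*

1. *The structure is ambitoric.*
2. *Up to the swap, it belongs to (H).*
3. *It has a transverse symmetry.*
4. *Neither $p$ nor $q$ is real, and $\lambda=\rho\mu$, $m+s=\rho(n+t)$ with $\rho=\pm1$. In particular, the structure belongs to (F).*

*Moreover, every member of (H) is ambikähler.*

*Proof.* **Case I: $a=b=0$.** Here $p,q$ are real, so (14) gives $dp=(1-p^2)d\phi$ and $dq=(1-q^2)d\phi$.

If $p\ne q$, subtract the two equations (13) and swap. This gives
$$\lambda=s(p+q),\qquad \mu=t(p+q).\tag{19}$$
By (12), $s,t,\lambda,\mu$ are then functions of $\phi$. Lemma 5 with $\pi=\phi$ gives a symmetry equal to $T$ at a chosen point, and this symmetry is transverse.

If $p=q$, then (13) and (15) show that $I_1,I_2$ kill $\lambda$ and $\mu$, as well as $\phi,s,t,p$. By (10) and (11), the brackets of $I_1,I_2$ with all frame vectors lie in $\langle I_1,I_2\rangle$. Apply Lemma 5 to the local leaf space of this distribution. The distribution is lagrangian for both $\omega_\pm$, so the structure is ambitoric.

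**Case II: exactly one of $a,b$ vanishes.** After a swap, $a=0\ne b$. By (18), $r=0$, so $q=\bar p$. Then (14) gives $Zp=\bar Zp=Wp=1-p^2$, and (11) gives $\bar Wp=Wp$. Thus $dp=(1-p^2)d\phi$.

Now (13) and its swap give
$$W\lambda=\lambda p+2s,\qquad \mu=t(p+\bar p).$$
Hence $p=C'/C$ and $t=|C|^2$ for a solution of $C''=C$, and $\nu=tb\ne0$.

Put $y=\sqrt s$, $z=\lambda/(2y)$ and $H=3(m-z^2)$. Then
$$Zy=z,\quad Wy=py,\quad Wz=y,\quad 2y\,Zz=y^2+z^2+H+2i\nu,\quad WH=0.$$
By (10) and (11), the form $(\theta+\bar\theta)/y$ is closed; write it as $dx$. Since $WH=\bar WH=0$, equation (11) gives $I_1H=0$. So $H$ is a function of $x$. The functions $(\phi,x,y,z)$ are independent because $\nu\neq0$, and in these coordinates the frame is (4).

Conversely, take the frame (4) and $p=\bar q=C'/C$. Equations (10) and (12), with $\lambda=2yz$ and $\mu=t'$, follow by direct differentiation using $p'=1-p^2$. Also
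$$Z-\bar Z=\frac{2i\nu}y\partial_z,\qquad W-\bar W=\frac{2i\nu y}t\partial_y,$$
$$[Z,\bar Z]=\frac{2i\nu}y\Big(\partial_y+\frac{2z}y\partial_z\Big),\qquad [W,\bar W]=\frac{2i\nu y}t\Big(\frac{t'}t\partial_y+\partial_z\Big).$$
These give (11), so Lemma 1 applies.

**Case III: $ab\ne0$.** The functions $\phi,s,t$ are independent, and their common level curves are tangent to
$$Y=T-\frac\alpha aI_1+\frac\beta bI_2.$$
Call a function *basic* if it is a function of $(\phi,s,t)$. For basic $F$,
$$ZF=F_\phi+\lambda F_s+t(p+q)F_t,\qquad WF=F_\phi+s(p+\bar q)F_s+\mu F_t.\tag{20}$$
If $\lambda,\mu,p,q$ are all basic, Lemma 5 gives a symmetry equal to $Y$ at a point, which is transverse. We show that either these four functions are basic or alternative 4 holds.

*(a) Suppose $a^2=b^2$.* After a flip, $a=b$. Then $q$ is real, so $dq=(1-q^2)d\phi$ and $q$ is basic. From (13), its swap and (14),
$$I_1p=i(p-q)(\beta+ia),\qquad I_2p=i(p-q)(\alpha+ia).$$
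Since $(Z-W)p=0$, we have $Tp=-iI_1p+iI_2p$. Therefore
$$aYp=-(\alpha+ia)I_1p+(\beta+ia)I_2p=0,$$
and $p$ is basic. Neither $I_1p$ nor $I_2p$ vanishes, so $p_sp_t\ne0$. Equations (14) and (20), applied to $p$, now show that $\lambda$ and $\mu$ are basic.

*(b) Suppose $a^2\neq b^2$ and that $\lambda,\mu$ are basic.* By Lemma 3 and (17), $Ym=I_2m=0$. Together with the swapped statement and (17), this gives, throughout Case III,
$$m=m(\phi,t),\quad n=n(\phi,s),\quad \lambda=m_\phi+\mu m_t,\quad \mu=n_\phi+\lambda n_s.\tag{21}$$
Compare (15) with (20) for $F=\lambda$. The imaginary part gives $b/a=\lambda_t$, and the real part shows that $r+wb/a$ is basic. By the swap, $r+wa/b$ is basic too. Since $a^2\ne b^2$, both $r$ and $w$ are basic.

Then $R_1r$ is basic by (20), so $ab$ is basic by (18). Since $b/a$ is also basic, so are $a$ and $b$, and hence $p$ and $q$.

*(c) Suppose $a^2\ne b^2$, with no assumption on $\lambda,\mu$.* If $m_tn_s\ne1$, then (21) makes $\lambda,\mu$ basic and (b) applies. So assume $m_tn_s=1$.

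Then $\rho=m_t=1/n_s$ depends only on $\phi$, and
$$m=\rho t+m_0(\phi),\qquad n=s/\rho+n_0(\phi).$$
By (21), $\lambda-\rho\mu=m_\phi=-\rho n_\phi$. The last expression is independent of $t$. Hence $\rho$ is constant and $\lambda-\rho\mu=L(\phi)$.

By (10), (16) and its swap,
$$L''-3L=p(Z-W)\lambda+Ws-\rho Zt+t(W-\bar W)p-\rho s(Z-\bar Z)p.$$
Put $c=3(m_0-\rho n_0)-L'$ and $N=\mu-\rho\lambda$. Equations (13)–(15) give
$$\begin{aligned}(Z-W)\lambda&=c+2\rho t-2s+t(p-q)-\rho s(p-\bar q),\\ t(W-\bar W)p&=2t-tp(p-q)+\mu p-Z\mu,\\ s(Z-\bar Z)p&=2s-sp(p-\bar q)+\lambda p-W\lambda.\end{aligned}$$
After substitution, we find that
$$p(c+N+2\rho t-2s)+Ws-\rho Zt-Z\mu+\rho W\lambda$$
is real. We have $\operatorname{Im}p=a+b$, $I_1\mu=2tb/\rho$ and $I_2\lambda=2\rho sa$. Taking the imaginary part gives
$$a(c_1+N)+b(c_2+N)=0,$$
where
$$c_1=c+2(\rho^2-1)s,\qquad c_2=c+2(\rho-\rho^{-1})t.$$
The flip changes the signs of $a$ and $N$ and fixes $b,c_1,c_2$. Combining the equation with its flip gives
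$$ac_1+bN=0,\qquad aN+bc_2=0.$$

Thus $N^2=c_1c_2$, so $N$ is basic. If $\rho^2\ne1$, then $\lambda,\mu$ are linear combinations of $L$ and $N$, and (b) applies.

If $\rho^2=1$, then $c_1=c_2=c$, and $a^2\ne b^2$ forces $c=N=0$. Hence $L=-\rho N=0$ and $m_0=\rho n_0$. Since $\operatorname{Im}p=a+b$ and $\operatorname{Im}q=a-b$ are nonzero, this is alternative 4. ∎

## 4. Structures with a transverse symmetry

The following result, together with Proposition 1 and the degenerate case, proves Theorem A.

**Proposition 2.** *The ambikähler structures with a transverse symmetry are locally exactly the members of (B).*

### Algebraic preliminaries

Put $D=\partial_\phi+y\partial_x+x\partial_y$. The frame $(D,\partial_y,\partial_x)$ is dual to $(d\phi,\sigma_1,\sigma_2)$. We have
$$Dz_\pm=0,\qquad \partial_x=e^{-\phi}\partial_--e^\phi\partial_+,\qquad \partial_y=e^{-\phi}\partial_-+e^\phi\partial_+,$$
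$$[D,\partial_x]=-\partial_y,\qquad [D,\partial_y]=-\partial_x.$$
In (6), $f$ and $h$ are *biquadratic*: they have degree at most two in each of $z_\pm$. Moreover $2u=-f_x$, $2v=-h_y$, and
$$\begin{aligned}s&=\tfrac12(e^{2\phi}f_{++}-f_{+-}+e^{-2\phi}f_{--})+s_0,\\ t&=\tfrac12(e^{2\phi}h_{++}+h_{+-}+e^{-2\phi}h_{--})+t_0,\end{aligned}\tag{22}$$
where $s_0=S(P,P_{+-})-S(P_+,P_-)$ and $t_0=\tilde S(P_+,P_-)-\tilde S(P,P_{+-})$ are constants.

Every pair $(f,s_0)$ of a biquadratic and a constant comes from a unique $S$. Indeed, $S\mapsto f$ is onto with kernel $\mathbb RG$, and $G$ has $s_0\ne0$. The same holds for $(h,t_0)$. From (22),
$$s_y=t_x=0,\quad Ds=2u_y,\quad Dt=2v_x,\quad 2Du=f_y,\quad 2Dv=h_x.\tag{23}$$

**Lemma 6.** *Condition (5) is equivalent to the validity of (7) on a nonempty open set.*

*Proof.* We have $*(P\wedge P_x)=P\wedge P_y$. We also have $*(P_x\wedge P_{xx})=P_y\wedge P_{yy}$, because $P_{yy}=-P_{xx}=2P_{+-}$ and $\partial_\mp^2(P\wedge P_\pm)=2P_\mp\wedge P_{+-}$. Let $\mathcal R=\Lambda^2S-\Lambda^2\tilde S(*\cdot,*\cdot)$. The identities (7) read
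$$\mathcal R(P\wedge P_x,P\wedge P_x)=0,\qquad \mathcal R(P\wedge P_x,P_x\wedge P_{xx})=0.$$
So (5) implies (7).

Conversely, $P\wedge P_\pm$ depends only on $z_\mp$ and traces an arc of the null conic in an eigenspace of $*$. Separating powers of $e^\phi$ in the first identity shows that $\mathcal R$ has no mixed block, and that it is a multiple of $\Lambda^2G$ on each eigenspace.

The forms $\Lambda^2S$ and $\Lambda^2\tilde S$ satisfy the first Bianchi identity, so each has equal traces on the two eigenspaces. Hence $\mathcal R=c\,\Lambda^2G$ for a single constant $c$. Since $\Lambda^2G(P\wedge P_x,P_x\wedge P_{xx})=4$, the second identity gives $c=0$. ∎

### A bracket computation

Assume (6) and the first identity of (7), with $s,t,\Delta>0$. Let $\kappa_1,\kappa_2$ be the two sides of the second identity. Put
$$\zeta=\frac{u+i\delta}s,\qquad \varpi=\frac{v+i\delta}t,\qquad Z_0=D+\zeta\partial_y,\qquad W_0=D+\varpi\partial_x.$$
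We claim that
$$Z_0\zeta=0,\qquad Z_0\delta=\zeta_y\delta,\qquad \frac{1+\zeta_x}\zeta=\frac{\kappa_1\zeta-\Delta_x}{2\Delta}.\tag{24}$$

The first identity follows by applying $Z_0$ to $s\zeta^2-2u\zeta+f=0$ and using (23). It implies $Z_0\bar\zeta=(\zeta-\bar\zeta)\bar\zeta_y$. Together with $Z_0s=s(\zeta_y+\bar\zeta_y)$, this gives the second identity.

Differentiating the same quadratic equation in $x$ gives
$$2i\delta\,\frac{1+\zeta_x}\zeta=2(s+u_x)-s_x\zeta.\tag{25}$$
Combined with $s\Delta_x=s_x\Delta+u\kappa_1$, this gives the third identity.

The same argument proves (24) for $(W_0,\varpi,\kappa_2)$, with $x$ and $y$ exchanged. Now
$$[Z_0,W_0]=\big(D\varpi+\zeta(1+\varpi_y)\big)\partial_x-\big(D\zeta+\varpi(1+\zeta_x)\big)\partial_y.\tag{26}$$
By (24), this becomes
$$[Z_0,W_0]=p_1\zeta\partial_y-p_2\varpi\partial_x,\qquad p_j=\frac{D\Delta+\zeta\Delta_y+\varpi\Delta_x-\kappa_j\zeta\varpi}{2\Delta}.\tag{27}$$
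Thus $[Z_0,W_0]$ is a multiple of $Z_0-W_0$ exactly when $\kappa_1=\kappa_2$. The same formulas hold with $\bar\varpi$ in place of $\varpi$.

### Members of (B) are ambikähler

Put $k=1/\delta$ and $E=\kappa/(2\delta^3)$. Since $d\sigma_1=d\phi\wedge\sigma_2$ and $d\sigma_2=d\phi\wedge\sigma_1$, the right side of (8) is closed if and only if $DE=k_{xy}$. By (24),
$$E=k\zeta^{-2}-(k\zeta^{-1})_x,\qquad D(k\zeta^{-j})=-(k\zeta^{1-j})_y.$$
Using $D\partial_x=\partial_xD-\partial_y$, we get
$$DE=-(k/\zeta)_y+k_{xy}+(k/\zeta)_y=k_{xy}.$$
So $\eta_1$ exists.

Equation (8) gives $\sigma_1\wedge d\eta_1=0$ and $\sigma_2\wedge d\eta_2=0$. These imply (2).

Lift $Z_0,W_0$ to vector fields $Z,W$ with $\eta_1(Z)=k$ and $\eta_1(W)=0$. In this frame, (9) is (3). With $p=p_1=p_2$, equation (8) gives
$$\eta_1([Z,W])=-W_0k-\zeta(k_y+E\varpi)=pk.$$
Together with (27), this says that $[Z,W]=p(Z-W)$. Replacing $\varpi$ by $\bar\varpi$ gives the second equation of (10). So $J_\pm$ are integrable.

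The generator $\xi$ of the $\mathbb R$-action is a symmetry, and $(\theta+\bar\theta)(\xi)=\delta\neq0$.

### A transverse symmetry forces (B)

Let $\xi$ be transverse, with sign chosen so that $\delta:=(\theta+\bar\theta)(\xi)>0$. Choose functions $z_\pm$ with $dz_\pm=-\iota_\xi\omega_\pm$, and define $x,y$ by $z_\pm=e^{\pm\phi}(y\mp x)$. Then $\sigma_1=-\iota_\xi\omega_1$ and $\sigma_2=\iota_\xi\omega_2$.

Put $\zeta=\sigma_1(Z)$ and $\varpi=\sigma_2(W)$. From (3) and $\xi\phi=0$,
$$2i\xi=s(\zeta\bar Z-\bar\zeta Z)-t(\varpi\bar W-\bar\varpi W),\qquad s\operatorname{Im}\zeta=t\operatorname{Im}\varpi=\delta.$$
So $(\phi,x,y)$ are coordinates on the local quotient by $\xi$, and $Z,W$ project to $D+\zeta\partial_y$ and $D+\varpi\partial_x$. Define
$$u=s\operatorname{Re}\zeta,\quad f=s|\zeta|^2,\quad v=t\operatorname{Re}\varpi,\quad h=t|\varpi|^2.$$

Since $Zs=\lambda$ is real, $s_y=0$ and $\lambda=Ds$. The $\bar Z$-component of $[Z,\xi]=0$ gives $Z\zeta=0$. The $\partial_y$-component of the first equation of (11) then gives $\lambda/s=\zeta_y+\bar\zeta_y$. Consequently
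$$Ds=2u_y,\qquad Df=0,\qquad 2Du=f_y.$$

By (10) and (26),
$$p-q=-(\varpi-\bar\varpi)\frac{1+\zeta_x}\zeta.\tag{28}$$
On the other hand, (12) gives $\operatorname{Im}(p-q)=s_x\operatorname{Im}\varpi/s$. Hence $2\operatorname{Re}\big((1+\zeta_x)/\zeta\big)=-s_x/s$, which is the equation $f_x=-2u$. It follows that
$$D(s+u_x)=u_y+\tfrac12f_{xy}=0.$$

Thus $f$ and $s-\frac12f_{xx}$ are functions of $(z_+,z_-)$ alone, and we may write
$$s=\tfrac12(e^{2\phi}f_{++}+e^{-2\phi}f_{--})+j(z_+,z_-).$$
Separating powers of $e^\phi$ in $s_y=0$ gives $f_{+++}=f_{---}=0$ and shows that $j+\frac12f_{+-}$ is constant. So $f$ is biquadratic and $s$ is as in (22). The same argument applies to $h,v,t$. Therefore (6) holds for some $S,\tilde S$.

The first identity of (7) holds because both sides equal $\delta^2$. The second follows from (10) and (27). Lemma 6 now gives (5).

Finally, $\eta_1=(\theta+\bar\theta)/\delta$ is a connection form for $\xi$, with $\eta_1(Z)=1/\delta$ and $\eta_1(W)=0$. By (10), its curvature agrees with that of the model on $Z_0\wedge W_0$, $Z_0\wedge\bar W_0$ and their conjugates. These bivectors span the complexified second exterior power of the quotient tangent space. So (8) and (9) hold. This proves Proposition 2 and Theorem A. ∎

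### Curvature of (B)

In (B) we have $Z\lambda=D^2s+\zeta s_x$. By (25) and (28), $t(p-q)=\zeta s_x-2(s+u_x)$. Hence
$$m+s\pm\lambda=2e^{\pm2\phi}f_{\pm\pm}+\tfrac43s_0,\qquad n+t\pm\mu=2e^{\pm2\phi}h_{\pm\pm}+\tfrac43t_0.\tag{29}$$

**Remark.** None of the three families can be omitted from Theorem A.

- For (F), this follows from Theorem C: members of (B) have a symmetry, and members of (H) are never in (F), as we now show.
- In (H), $m+s\pm\lambda=(y\pm z)^2+H/3$, while $n+t\pm\mu$ depends only on $\phi$. So the structure is not in (F). A symmetry must preserve $\phi,y,z$ and $H(x)$, so there is none where $H'\ne0$.
- In (B), take $S=\operatorname{diag}(4,1,1,1)$ and $\tilde S=\operatorname{diag}(2,2,2,\frac12)$. Then $(f\pm h)_{++}\not\equiv0$, so the structure is not in (F). Also $ab=\Delta s_xt_y/(2st)^2\not\equiv0$, so it is not in (H). Nor is it ambitoric: the orbits would be tangent to $I_1,I_2$ [ACG, §4.2], forcing $a=b=0$.

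## 5. Proof of Theorem B

Assume that $g_+$ is extremal. We show that, after shrinking, the structure is ambitoric or half conformally flat.

This suffices. In the ambitoric case, $g_-$ is extremal by [ACG, Proposition 10, Theorems 3 and 4], products being immediate. In the half conformally flat case the Bach tensor vanishes, and a Bach-flat Kähler surface is extremal [D], [ACG, Proposition 3]. Extremality extends from a dense open set by continuity, and the flip gives the reverse implication.

An extremal product has extremal factors. Each factor has a local Killing field, so the product is locally ambitoric. An extremal non-product metric of Calabi type is locally ambitoric by [ACG, Proposition 10]. So assume $s,t>0$.

Put $\psi_1=e^{-\phi}Z(e^{-\phi}\Sigma_+)$ and $\psi_2=e^{-\phi}W(e^{-\phi}\Sigma_+)$. By Lemma 4, extremality means that $s\psi_1\bar Z+t\psi_2\bar W$ is antiholomorphic. Taking brackets with $Z$ and $W$ gives
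$$Z\psi_1=W\psi_2=0,\qquad Z\psi_2+p\psi_2=\psi_1.\tag{30}$$
The equation $W\psi_2=0$ says that $(W^2-3W+2)\Sigma_+=0$. From Lemma 2,
$$(W^2-3W+2)(m+s+\lambda)=2\big(m+s(2+p\bar q)-W\lambda\big).\tag{31}$$
We go through alternatives 2–4 of Proposition 1.

**Family (H).** The right side of (31) is $2(z-py)^2+\frac23H(x)$, while $n+t+\mu$ depends only on $\phi$. So $W\psi_2=0$ is impossible.

**Alternative 4.** If $\rho=-1$, the structure is conformally flat. If $\rho=1$, then $\Sigma_+=2(m+s+\lambda)$, $\lambda=\mu$ and $m-t=n-s$. Equations (15), (31) and their swaps give
$$s(p+1)(\bar q-1)=2(m-t)=t(p+1)(q-1).$$
Since $p$ is not real, we may cancel $p+1$. Then $(s+t)\operatorname{Im}q=0$, a contradiction.

**Family (B).** By (29),
$$e^{-\phi}\Sigma_+=e^\phi Q(z_-)+ce^{-\phi},\qquad Q=2(f+h)_{++},\qquad c=\tfrac43(s_0+t_0),$$
where $Q$ has degree at most two. The first two equations of (30) read
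$$\zeta^2Q''+2c=\varpi^2Q''+2c=0.$$
If $Q''\neq0$, then $\zeta$ and $\varpi$ are imaginary, so $f_x=h_y=0$. This makes $f$ and $h$ constant, so $Q=0$, a contradiction. Thus $Q''=c=0$.

If $Q=0$, then $\Sigma_+=0$ and we are done. Otherwise, (26) gives $Z\varpi=-p\varpi-\zeta$, and the last equation of (30) becomes
$$(p-1)Q=e^{-\phi}Q'(\zeta+\varpi).$$
Since $\operatorname{Im}p=a+b=\delta(s_x+t_y)/(2st)$, its imaginary part is
$$(s_x+t_y)Q=2e^{-\phi}Q'(s+t).$$
By (22), the coefficient of $e^{-3\phi}$ gives $Q'(f+h)_{--}=0$. If $Q'\neq0$, then $\Sigma_-=0$ by (29), and we are done.

It remains to treat a nonzero constant $Q$. Then $p=1$, and the extremal Killing field of $g_+$ is a constant multiple of $sI_1+tI_2$. Suppose $\Sigma_-\ne0$. The antiselfdual Weyl tensor then determines $J_-$ up to sign, so this field preserves $J_-$. It also kills $\phi$, so it is a symmetry and kills $s$ and $t$. Hence $a=b=0$.

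If $q\neq1$, then (19) and (15) give
$$m+n+s+t=(s+t)(1+q)=\lambda+\mu,$$
contradicting $\Sigma_-\ne0$. So $q=p=1$, and the structure is ambitoric by Case I of Proposition 1. ∎

## 6. Proof of Theorem C

### From split to definite signature

Let $(\gamma_\pm,j_\pm)$ be pseudo-Kähler structures of signature $(2,2)$ and opposite orientations on a connected manifold, with $\gamma_-$ a positive multiple of $\gamma_+$.

The endomorphisms $j_\pm$ lie in the two commuting ideals of $\mathfrak{so}(2,2)$. The eigenbundles of $j_+j_-$ are therefore orthogonal complex lines. The metrics are positive on one of them, $T_1$, and negative on the other, $T_2$. Choose the sign of $j_-$ so that $j_+=j_-$ on $T_1$.

Define $g_\pm$ by reversing the sign of $\gamma_\pm$ on $T_2$, and set $J_\pm=j_\mp$. Then $g_\pm$ is positive definite, $J_\pm$ is integrable, and
$$g_\pm(J_\pm\cdot,\cdot)=\gamma_\pm(j_\pm\cdot,\cdot)$$
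is closed. So $(g_\pm,J_\pm)$ is ambikähler, and $g_1-g_2$ is conformal to $\gamma_\pm$.

### The examples

View $S^2\times S^2$ as the space of null rays in $\Lambda^2\mathbb R^4=\mathbb R^{3,3}$. The group $SL_4(\mathbb R)$ acts conformally for $\gamma=g_{S^2}\oplus(-g_{S^2})$, and its subgroup $SO(4)$ rotates the two factors. The metric $\gamma$ is pseudo-Kähler for both product complex structures $j^0_\pm=j\oplus(\pm j)$.

Let $A$ be a positive diagonal matrix of determinant one. Apply the construction above to
$$(\gamma,\,j^0_+)\qquad\text{and}\qquad(A^*\gamma,\,A^*j^0_-).$$
This gives an ambikähler structure on all of $S^2\times S^2$, depending smoothly on $A$. For $A=1$ it is the product of unit spheres.

A local vector field preserving $[g_+]$ and $J_\pm$ also preserves $[\gamma]$. By Liouville's theorem it belongs to $\mathfrak{so}(3,3)=\mathfrak{sl}_4(\mathbb R)$.

The subalgebra preserving $j^0_+$ contains $\mathfrak{so}(4)$. It is a proper subalgebra, because the isotropy algebra of $\mathfrak{sl}_4(\mathbb R)$ acts on the tangent space as all of $\mathfrak{co}(2,2)$. Since $\mathfrak{so}(4)$ is maximal in $\mathfrak{sl}_4(\mathbb R)$, this subalgebra equals $\mathfrak{so}(4)$. The same holds for $j^0_-$. So our vector field lies in
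$$\mathfrak{so}(4)\cap A^{-1}\mathfrak{so}(4)A.$$
An element of this intersection is skew and commutes with $A^2$. It vanishes if the entries of $A$ are distinct.

The three parameters are effective. An isomorphism between two members preserves $[\gamma]$, so it induces an automorphism of $\mathfrak{sl}_4(\mathbb R)$ matching the two pairs of subalgebras. The entries of the two matrices therefore agree up to order and simultaneous inversion.

Finally, for $A$ near $1$ both $g_\pm$ have positive scalar curvature. Both halves of the Weyl tensor are then nowhere zero and determine $J_\pm$ up to sign. Every local conformal Killing field thus preserves $J_\pm$, and so vanishes when the entries of $A$ are distinct. ∎

## References

- [ACG] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Ambitoric geometry I: Einstein metrics and extremal ambikähler structures*, J. reine angew. Math. 721 (2016); arXiv:1302.6975. Numbering follows the February 2013 version.
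- [BVW] D. Beke, N. Van den Bergh, L. Wylleman, *Killing spinor space-times and constant-eigenvalue Killing tensors*, arXiv:1012.3834.
- [D] A. Derdziński, *Self-dual Kähler manifolds and Einstein manifolds of dimension four*, Compositio Math. 49 (1983).
- [GM] P. Gauduchon, A. Moroianu, *Killing 2-forms in dimension 4*, arXiv:1506.04292.
- [Je] B. P. Jeffryes, *Space-times with two-index Killing spinors*, Proc. Roy. Soc. London A 392 (1984).
- [J1] W. Jelonek, *Kähler surfaces with quasi-constant holomorphic curvature*, arXiv:1403.1977.
- [J2] *Calabi type Kähler surfaces*, arXiv:2608.25949.
- [MV] R. G. McLenaghan, N. Van den Bergh, *Spacetimes admitting Killing two-spinors*, Class. Quantum Grav. 10 (1993).
- [P] M. Pontecorvo, *On twistor spaces of anti-self-dual Hermitian surfaces*, Trans. Amer. Math. Soc. 331 (1992).
- [V1] N. Van den Bergh, *Two special classes of space-times admitting a non-null valence two Killing spinor*, arXiv:0908.1463.
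- [V2] N. Van den Bergh, *Homogeneous Killing spinor space-times*, arXiv:1108.2428.
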